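\documentclass[final,3p]{elsarticle}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\FG}{\operatorname{FG}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{frontmatter}
\title{The finitely generated locus of the Cartier algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
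\begin{abstract}
We settle the question of whether the Cartier algebra of an $F$-finite ring is finitely generated on an open set of primes. The answer is yes for normal rings. In general it is no, in every characteristic, both for domains which are regular in codimension one and for Cohen--Macaulay rings.
\end{abstract}
\end{frontmatter}

\section{Introduction}

The $p^{-e}$-linear maps on an $F$-finite ring $R$ of characteristic $p>0$ form a graded ring $\C(R)$ under composition, the total Cartier algebra. When $R$ is complete and local, it is opposite to the ring $\mathscr{F}(E)$ of Frobenius operators on the injective hull of the residue field. Lyubeznik and Smith \cite{LS} asked whether $\mathscr{F}(E)$ is always finitely generated over $R$, and Katzman \cite{Kat} showed that it is not. Finite generation has since been characterized for Stanley--Reisner rings \cite{AMBZ} and for normal $\mathbb{Q}$-Gorenstein rings \cite{KSSZ}, \cite{EY}. Its failure is measured by the Frobenius complexity of Enescu and Yao \cite{EY}. The limit of this invariant was computed for Hibi rings by Page \cite{Page} and Miyazaki \cite{Miy}, and Monta\~no \cite{Mon} recently proved that it is finite for normal local domains essentially of finite type over a field.

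We will study how finite generation varies from point to point. Let
\begin{equation*}
\FG(R)=\{P\in\Spec R \mid \C(R_P) \text{ is finitely generated over } R_P\}.
\end{equation*}
Is $\FG(R)$ open? This question goes back to the last section of \cite{Kat}, and it is the subject of a paper of Boix, G\'omez-Ram\'irez and Zarzuela \cite{BGZ}, who proved openness for Stanley--Reisner rings. Apart from that case and the normal $\mathbb{Q}$-Gorenstein case, we know of no earlier answer. We prove the following.

\begin{mainthm}[Theorems \ref{normal}, \ref{domain} and \ref{surface}]
Let $p$ be any prime.
\begin{enumerate}
\item If $R$ is a normal $F$-finite ring of characteristic $p$, then $\FG(R)$ is open.
\item There is a four-dimensional domain $R$ of finite type over $\Fbar$, regular in codimension one, for which $\FG(R)$ is not open.
\item There is a two-dimensional Cohen--Macaulay ring $R$ of finite type over $\Fbar$ for which $\FG(R)$ is not open.
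\end{enumerate}
In (2) and (3), the complement of $\FG(R)$ is exactly the set of closed points of an affine line in $\Spec R$, so $\FG(R)$ is not even constructible.
\end{mainthm}

Thus neither of Serre's conditions $(R_1)$ and $(S_2)$ can be dropped from (1). Openness also fails for a complete local domain (Corollary \ref{complete}). Along the way, we show that a normal ring with finitely generated Cartier algebra has a Noetherian anticanonical algebra.

Our method is the one used by Page \cite[Section 4]{Page}, following \cite{KSSZ} and \cite{EY}. One writes Cartier maps as elements of a commutative ring, so that composition becomes the product $a*b=a^{p^e}b$, and then decides from base $p$ expansions which elements are products. For normal rings, we fix the last few digits of the degree and let the others vary. This places all the obstructions to finite generation in a single Noetherian module. For the domain in (2), we use base $p$ expansions of exponents to factor everything except a $6\times 6$ matrix of coefficients. That matrix leaves one new generator in degree $e$ at each root of $t^{p^e}-t$.

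Frobenius is known to single out the algebraic values of a parameter in the examples of Katzman \cite{Kat96} and of Brenner and Monsky \cite{BM}, and these suggested our use of $t$. Encoding linear operators by configurations of subspaces is a classical device; see \cite{GP}.

\section{Background}

\subsection{Cartier algebras}

All commutative rings of characteristic $p$ whose Cartier algebras we consider are Noetherian and $F$-finite, and hence excellent \cite{Kunz}. We always write $q=p^e$, $q'=p^{e'}$ and $q''=p^{e''}$.

Let $\C^e(R)=\Hom_R(F^e_*R,R)$ be the group of additive maps $\phi:R\to R$ with $\phi(r^qx)=r\phi(x)$, and let $\C(R)=\bigoplus_{e\geq 0}\C^e(R)$. We regard $\C^e(R)$ as a right $R$-module by $(\phi r)(x)=\phi(rx)$. It is a finitely generated module, and $r\phi=\phi r^q$.

\begin{definition}
For $e\geq 1$, the modules of \textbf{decomposable} and of \textbf{indecomposable} maps are
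\begin{equation*}
\D^e(R)=\sum_{0<i<e}\C^{e-i}(R)\,\C^{i}(R) \qquad\text{and}\qquad \Q^e(R)=\C^e(R)/\D^e(R).
\end{equation*}
\end{definition}

The ring $\C(R)$ is finitely generated over $R$ if and only if $\Q^e(R)=0$ for $e\gg 0$. When $R$ is local, the numbers of generators of the $\Q^e(R)$ form the complexity sequence of \cite{EY}.

For a variable $x$, let $\Phi_x$ be the $p^{-1}$-linear map which sends $x^m$ to $x^{(m-p+1)/p}$ if this exponent is an integer, and to $0$ otherwise. On a perfect field of coefficients it acts by taking $p$th roots.

\begin{proposition}\label{basechange}
Let $R'$ be a localization of $R$, the completion of $R$ if $R$ is local, or $R[x]$. Then $\Q^e(R')\cong\Q^e(R)\otimes_RR'$. In particular,
\begin{equation*}
\FG(R)=\{P\in\Spec R\mid \Q^e(R)_P=0 \text{ for } e\gg 0\}.
\end{equation*}
\end{proposition}
\begin{proof}
In the first two cases $F^e_*R'=F^e_*R\otimes_RR'$. Hence $\C^e(R')$ is obtained from $\C^e(R)$ by flat base change, compatibly with composition. In the last case $\C^e(R[x])=\C^e(R)\otimes_{\mathbb{F}_p}\Phi_x^e\,\mathbb{F}_p[x]$, and $(\Phi_x^{e'}x^i)(\Phi_x^{e''}x^j)=\Phi_x^{e'+e''}x^{q''i+j}$. So $\D^e(R[x])=\D^e(R)\otimes_{\mathbb{F}_p}\Phi_x^e\,\mathbb{F}_p[x]$.
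\end{proof}

It follows that $\FG(R)$ can equally be defined using the completions of the $R_P$, or the rings of Frobenius operators on the injective hulls of their residue fields \cite{AMBZ}.

If $\Phi$ is any $p^{-1}$-linear map and $e=e'+e''$, then
\begin{equation}\label{star}
(\Phi^{e'}z')(\Phi^{e''}z'')=\Phi^{e}(z'*z''),\qquad\text{where } z'*z'':=(z')^{q''}z''.
\end{equation}
We will use the following standard fact: if $R$ is Gorenstein and $\Phi$ generates $\C^1(R)$, then $\Phi^e$ freely generates $\C^e(R)$; see \cite[Lemma 3.9]{Sch}.

\subsection{Matrices}

Let $k=\Fbar$ and $B=k[t]$. For a vector or matrix $Z$ over $B$, let $Z^{[q]}$ be its entrywise $q$th power. For a submodule $V\subset B^n$, let $V^{[q]}$ be the $B$-span of the vectors $y^{[q]}$ with $y\in V$. We apply $\Phi_t$ to vectors entrywise.

Every $p^{-e}$-linear map between free $B$-modules is $x\mapsto\Phi_t^e(Zx)$ for a unique matrix $Z$. Composition of such maps corresponds to the product
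\begin{equation*}
Z'*Z'':=(Z')^{[q'']}Z''.
\end{equation*}
Any $y\in B^n$ can be written uniquely as $\sum_{i=0}^{q-1}t^iy_i^{[q]}$, and then $\Phi_t^e(By)$ is the $B$-span of the $y_i$. Hence
\begin{equation}\label{preserve}
\Phi_t^e(By)\subset V\iff y\in V^{[q]}.
\end{equation}

\section{Finite generation for normal rings}

In this section $R$ is a normal domain with fraction field $L$. Fix a nonzero $\Phi\in\C^1(L)$. Then $\C^e(R)=\Phi^eI_e$, where
\begin{equation*}
I_e=\{z\in L\mid \Phi^e(zR)\subset R\}
\end{equation*}
is a divisorial fractional ideal. Put $I=I_1$, let $\A_n$ be the reflexive hull of $I^n$, and let
\begin{equation*}
\A=\bigoplus_{n\geq 0}\A_n\tau^n\subset L[\tau].
\end{equation*}
When $R$ is local we have $I\cong\omega^{(1-p)}$, so $\A$ is a Veronese subring of the anticanonical algebra $\bigoplus_n\omega^{(-n)}$. The ring $\A$ is the intersection of the polynomial rings $\A\otimes R_{\mathfrak{p}}$, for $\mathfrak{p}\subset R$ of height at most one. In particular it is integrally closed in $L(\tau)$.

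Let $n_e=1+p+\dots+p^{e-1}$, with $n_0=0$. Since $(\Phi z)^e=\Phi^ez^{n_e}$, localizing at height one primes gives
\begin{equation*}
I_e=\A_{n_e}.
\end{equation*}
By (\ref{star}), the product $\C^{e-i}(R)\C^i(R)$ corresponds to $I_{e-i}^{[p^i]}I_i$. This is the description of \cite[Theorem 3.3]{KSSZ}.

\begin{proposition}\label{noeth}
If $\C(R)$ is finitely generated, then $\A$ is a finitely generated $R$-algebra.
\end{proposition}
\begin{proof}
Suppose $\C(R)$ is generated in degrees at most $e_0\geq 1$. Let $\B\subset\A$ be the $R$-subalgebra generated by the pieces of degrees $n_1,\dots,n_{e_0}$. Then $\B$ and $\A$ agree in degree $n_e$ for every $e$, and $\B$ has fraction field $L(\tau)$.

Fix a nonzero $c\in\B$ of degree $1$, and let $a\in\A$ be homogeneous of degree $n\geq 1$. Write $n_e=nm_e+r_e$ with $0\leq r_e<n$. Then $a^{m_e}c^{r_e}\in\B$, so $a^{m_e}c^n\in\B$. As $m_e\to\infty$, every discrete valuation which is nonnegative on $\B$ is nonnegative on $a$. Hence $\A$ lies in the normalization of $\B$, which is a finite $\B$-module by excellence.
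\end{proof}

The next statement is familiar from the theory of small modifications; compare \cite[Lemma 6.2]{KM}.

\begin{proposition}\label{spread}
If $\A\otimes R_P$ is a finitely generated $R_P$-algebra, then $\A\otimes R_g$ is a finitely generated $R_g$-algebra for some $g\notin P$.
\end{proposition}
\begin{proof}
Choose a finitely generated subalgebra of $\A$ which contains $I\tau$ and generates $\A\otimes R_P$. Let $\B$ be its normalization. Then $\B\subset\A$ is finitely generated and $\B\otimes R_P=\A\otimes R_P$.

The ideal $J=I(R:I)$ lies in no prime of $R$ of height at most one, and $J^n\A_n\subset I^n$. So $\A\subset\B_{\mathfrak{q}}$ for every height one prime $\mathfrak{q}\subset\B$ not containing $J$. Only finitely many height one primes of $\B$ contain $J$.

We claim that none of these contracts to a prime inside $P$. Otherwise $J$ lies in a height one prime of the normal Noetherian domain $\A\otimes R_P$. Then there is some $h\in L(\tau)$, not in $\A\otimes R_P$, with $Jh\subset\A\otimes R_P$. But this forces $h\in\A\otimes R_{\mathfrak{p}}$ for every $\mathfrak{p}\subset P$ of height at most one, so $h\in\A\otimes R_P$, a contradiction.

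We may therefore pick $g\in R\setminus P$ lying in all of these finitely many primes. The normal ring $\B_g$ is the intersection of its localizations at height one primes, and each of them contains $\A$. Thus $\B_g=\A\otimes R_g$.
\end{proof}

\begin{theorem}\label{normal}
Let $R$ be a normal $F$-finite ring. If $\C(R_P)$ is finitely generated, then $\C(R_g)$ is finitely generated for some $g\notin P$. In particular, $\FG(R)$ is open.
\end{theorem}
\begin{proof}
We may assume that $R$ is a domain. By Propositions \ref{noeth} and \ref{spread}, we may also assume that $\A$ is finitely generated over $R$, and hence $F$-finite.

Suppose $\C(R_P)$ is generated in degrees at most $e_0\geq 1$, and let $q_0=p^{e_0}$. We consider the degrees whose last $e_0$ digits in base $p$ are all $1$. For $m\geq 0$, let
\begin{equation*}
M_m=\A_{q_0m+n_{e_0}}\qquad\text{and}\qquad M'_m=\sum_{i=1}^{e_0}\big(\A_{p^{e_0-i}m+n_{e_0-i}}\big)^{[p^i]}\A_{n_i}\subset M_m.
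\end{equation*}
Let $\A$ act on $M=\bigoplus_mM_m$ through $q_0$th powers. Then $M$ is a direct summand of $F^{e_0}_*\A$, so it is a finitely generated graded $\A$-module. Since $a^{q_0}=(a^{p^{e_0-i}})^{p^i}$, the sum $M'=\bigoplus_mM'_m$ is a submodule. Let $N=M/M'$.

For $e>e_0$ we have $p^{e_0-i}n_{e-e_0}+n_{e_0-i}=n_{e-i}$, and so
\begin{equation}\label{piece}
N_{n_{e-e_0}}\cong\C^e(R)\Big/\sum_{i=1}^{e_0}\C^{e-i}(R)\C^i(R).
\end{equation}
By the choice of $e_0$, it follows that $(N_{n_j})_P=0$ for every $j\geq 1$.

As $N$ is finitely generated, there are $d\geq 1$ and $m_0\geq 1$ such that $N_{m+d}=\A_d\cdot N_m$ for all $m\geq m_0$ \cite[II, 2.1.6]{EGA}. In each residue class modulo $d$ which contains some $n_j\geq m_0$, take the least such $n_j$. One element $g\notin P$ kills the corresponding finitely many modules $N_{n_j}$. Then $g$ kills $N_{n_j}$ for all $n_j\geq m_0$. By (\ref{piece}), we get $\Q^e(R_g)=0$ for $e\gg 0$.
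\end{proof}

\section{Finite generation for non normal domains}

In this section we prove part (2) of the Main Theorem. Proposition \ref{sigma} gives an algebra of matrices whose indecomposables in degree $e$ are $B/(t^q-t)$. Proposition \ref{structure} describes the Cartier algebra of a domain which maps to this algebra. Proposition \ref{digits} shows that the rest of the Cartier algebra is decomposable in large degrees.

Let $\Lambda$ be the exterior algebra over $B$ on two generators $u,v$, with basis $1,u,v,uv$. For $\sigma\in B$, let
\begin{equation*}
N(\sigma)=\Lambda/\Lambda(u-\sigma v).
\end{equation*}
This left $\Lambda$-module has $B$-basis $1,v$. We have $u\cdot 1=\sigma v$, and both $u$ and $v$ kill the basis vector $v$. Let $H=\Lambda\oplus N(t)\cong B^6$, and let $U_1,U_2\in\Mat_6(B)$ be the matrices of $u,v$ acting on $H$. Then $U_1^{[q]},U_2^{[q]}$ are the matrices of $u,v$ acting on $\Lambda\oplus N(t^q)$.

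\begin{definition}
For $e\geq 1$, let
\begin{equation*}
\Sigma^e=\{Z\in\Mat_6(B)\mid ZU_i=U_i^{[q]}Z \text{ for } i=1,2\}=\Hom_\Lambda\big(\Lambda\oplus N(t),\ \Lambda\oplus N(t^q)\big).
\end{equation*}
\end{definition}

It is immediate that $\Sigma^{e'}*\Sigma^{e''}\subset\Sigma^{e'+e''}$.

\begin{proposition}\label{sigma}
Let $e\geq 1$.
\begin{enumerate}
\item The rows of the matrices in $\Sigma^e$ generate $B^6$, and so do their columns.
\item There is a surjective $B$-linear map $\delta:\Sigma^e\to B$ with the following property. Whenever $e=e'+e''$ with $e',e''\geq 1$, the additive span of $\Sigma^{e'}*\Sigma^{e''}$ is $\delta^{-1}\big((t^q-t)B\big)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\pi$ be the identity of $\Lambda$, let $\iota:N(t)\to\Lambda$ send $1$ to $u-tv$, and let $\theta_q:\Lambda\to N(t^q)$ be the quotient map. Extend each of these by zero to an element of $\Sigma^e$. Since $\iota(v)=-uv$, the map $\iota$ is split injective over $B$. So the rows of $\pi$ and $\iota$ generate $B^6$. The columns of $\pi$ and $\theta_q$ also generate $B^6$. This proves (1).

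A map out of $N(t)$ is determined by the image of $1$, which can be any element killed by $u-tv$. In $\Lambda$, these elements form $B(u-tv)+Buv$. In $N(t^q)$, we have
\begin{equation}\label{bracket}
(u-tv)(a+bv)=a(t^q-t)v\qquad\text{for } a,b\in B.
\end{equation}
So $\Hom_\Lambda(N(t),N(t^q))=B\gamma$, where $\gamma(1)=v$ and $\gamma(v)=0$. Define $\delta(Z)$ by requiring that the block of $Z$ from $N(t)$ to $N(t^q)$ be $\delta(Z)\gamma$.

This block of a product $Z'*Z''$ is a sum of two composites. One passes through $N(t^{q''})$, and vanishes because $\gamma^2=0$. The other passes through $\Lambda$. It sends $1$ to $\lambda x$, for some $\lambda\in B(u-tv)+Buv$ and $x\in N(t^q)$. Since $uv$ kills $N(t^q)$, equation (\ref{bracket}) shows that $\delta(Z'*Z'')\in(t^q-t)B$.

For the converse we treat the blocks separately. A map $Z$ with image in $\Lambda$ also belongs to $\Sigma^{e''}$, and $Z=\pi*Z$. A map $\Lambda\to N(t^q)$ lifts to an endomorphism $Y$ of $\Lambda$, and then it equals $\theta_qY=\theta_{q'}*Y$. Finally, $(t^q-t)\gamma=\theta_q\iota=\theta_{q'}*\iota$.
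\end{proof}

We now build the domain. Let $G=k[x_0,x_1,x_2]/(f)$, where $f$ is a general quartic form. This is a normal graded Gorenstein domain. By \cite{Fed}, the module $\C^1(G)$ is generated by the map $\Phi_G$ induced by $\Phi_{x_0}\Phi_{x_1}\Phi_{x_2}f^{p-1}$. Counting degrees, we see that
\begin{equation}\label{degree}
\Phi_G^e(G_n)\subset G_{n'},\qquad\text{where } q(n'-1)=n-1,
\end{equation}
and that $\Phi_G^e(G_n)=0$ if there is no such integer $n'$.

On $G_1$, the map $\Phi_G$ is the Cartier operator of the smooth curve $X=\{f=0\}$ \cite{SV}. It is bijective, because a general plane quartic is ordinary in every characteristic \cite{Kob}. As $k$ is algebraically closed, $G_1$ has a basis $\alpha_0,\alpha_1,\alpha_2$ with $\Phi_G(\alpha_i)=\alpha_i$.

Let $w$ be another variable. Grade $G[w,t]$ by the degree in $G$, and let $\Phi=\Phi_G\otimes\Phi_w\otimes\Phi_t$, which generates $\C^1(G[w,t])$. Consider the graded subring
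\begin{equation*}
S=\bigoplus_{n\geq 0}S_n,\qquad S_n=G_n\otimes_kB[w]_{\leq 5n},
\end{equation*}
where the subscript bounds the degree in $w$. This is the polynomial ring in $t$ over the homogeneous coordinate ring of $X\times\mathbb{P}^1$, embedded by $\mathcal{O}(1,5)$. Identify $H$ with $B[w]_{\leq 5}$ by matching its six basis vectors with $1,w,\dots,w^5$. Then $S_1=\alpha_0H\oplus\alpha_1H\oplus\alpha_2H$.

\begin{definition}\label{thering}
Let $V=\{\alpha_0x+\alpha_1U_1x+\alpha_2U_2x\mid x\in H\}\subset S_1$, and let
\begin{equation*}
R=B\oplus V\oplus S_2\oplus S_3\oplus\cdots\subset S.
\end{equation*}
\end{definition}

The ring $S$ is a finite $R$-module, so $R$ is a four-dimensional domain of finite type over $k$. Away from the line $\Spec(R/R_+)=\Spec B$, the rings $R$ and $S$ agree and are smooth. In particular $R$ is regular in codimension one. In the basis $\alpha_iw^a$ of $S_1$, we have
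\begin{equation}\label{Vq}
V^{[q]}=\{\alpha_0x+\alpha_1U_1^{[q]}x+\alpha_2U_2^{[q]}x\mid x\in B^6\}.
\end{equation}

For $e\geq 1$ and $j\geq 0$, let
\begin{equation*}
T^e_j=G_j\otimes_kB[w]_{\leq 7(q-1)+5j}.
\end{equation*}
For $z\in T^e_0$, let $Z(z)\in\Mat_6(B)$ be the matrix whose $(a,b)$ entry, for $0\leq a,b\leq 5$, is the coefficient of $w^{qa+q-1-b}$ in $z$. For $z\in T^e_1$, let $y(z)\in S_1$ be the polynomial whose coefficient of $w^a$, for $0\leq a\leq 5$, is the coefficient of $w^{qa+q-1}$ in $z$.

\begin{proposition}\label{structure}
For $e\geq 1$ we have $\C^e(R)=\Phi^e\bigoplus_{j\geq 0}C^e_j$, where
\begin{equation*}
C^e_0=\{z\in T^e_0\mid Z(z)\in\Sigma^e\},\qquad C^e_1=\{z\in T^e_1\mid y(z)\in V^{[q]}\},\qquad C^e_j=T^e_j \text{ for } j\geq 2.
\end{equation*}
Moreover, $C^{e'}_{j'}*C^{e''}_{j''}\subset C^{e'+e''}_{q''j'+j''}$. For $z'\in C^{e'}_0$, we have
\begin{equation}\label{mult}
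Z(z'*z'')=Z(z')*Z(z'') \text{ if } z''\in C^{e''}_0,\qquad y(z'*z'')=Z(z')^{[q'']}y(z'') \text{ if } z''\in C^{e''}_1,
\end{equation}
where a matrix acts on $S_1$ by acting on each of its three copies of $H$.
\end{proposition}
\begin{proof}
Let $\phi\in\C^e(R)$. For every nonzero $\alpha\in G_1$ we have $R[\alpha^{-2}]=G[\alpha^{-1}][w,t]$. So $\phi=\Phi^ez$ for a unique $z$, which lies in all of these rings. Since $G$ is normal of dimension two, $z\in G[w,t]$.

Write $z=\sum z_{j,m}w^m$ with $z_{j,m}\in G_j\otimes B$. Let $x\in G_n\otimes B$ and $0\leq b\leq 5n$. By (\ref{degree}), the term $z_{j,m}w^m$ sends $xw^b$ to zero, or to an element of $(G_{n'}\otimes B)w^a$ with
\begin{equation}\label{bidegree}
qn'=n+j+q-1\qquad\text{and}\qquad qa=m+b-(q-1).
\end{equation}
Different terms of $z$ give different pairs $(n',a)$. If $m\leq 7(q-1)+5j$, then $qa\leq 5qn'+q-1$, so $a\leq 5n'$ and the image lies in $S$.

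Suppose instead that $z_{j,m}\neq 0$ and $m>7(q-1)+5j$. Choose a homogeneous $x$ with $\Phi^e(z_{j,m}xw^{q-1})\neq 0$. After multiplying $x$ by a $q$th power, we may assume its degree $n$ is large. Choose $b$ with $5n-q<b\leq 5n$ and $m+b\equiv q-1 \pmod q$. Then $xw^b\in R$, while (\ref{bidegree}) gives $qa>5qn'$. So $\phi(xw^b)\notin S$, a contradiction. Thus $z\in\bigoplus_jT^e_j$.

Now let $z=\sum z_j$ be any element of $\bigoplus_jT^e_j$. By (\ref{bidegree}) we always have $n'\geq 1$, with equality only if $(n,j)=(1,0)$ or $(0,1)$. So $\Phi^ez$ preserves $R$ if and only if $\Phi^e(z_0V)\subset V$ and $\Phi^e(z_1B)\subset V$. Since the $\alpha_i$ are fixed by $\Phi_G$, in the basis $\alpha_iw^a$ we have
\begin{equation}\label{action}
\Phi^e(z_0x)=\Phi_t^e\big(Z(z_0)x\big) \text{ for } x\in S_1,\qquad \Phi^e(z_1g)=\Phi_t^e\big(y(z_1)g\big) \text{ for } g\in B.
\end{equation}
By (\ref{preserve}), the two conditions become $Z(z_0)V\subset V^{[q]}$ and $y(z_1)\in V^{[q]}$. By (\ref{Vq}), the first of these says that $Z(z_0)\in\Sigma^e$. The remaining assertions follow from (\ref{star}) and (\ref{action}).
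\end{proof}

From now on we identify $z$ with $\Phi^ez$. To record the base $p$ expansion of an exponent, we write
\begin{equation*}
[a,b]_e:=w^{qa+q-1-b}\qquad\text{for } a\geq 0 \text{ and } 0\leq b\leq q-1.
\end{equation*}
Every power of $w$ has exactly one such expression. Put $\beta_0=6$ and $\beta_1=1$. Assume $q\geq 7$ and $j\in\{0,1\}$. Then $T^e_j$ is spanned over $G_j\otimes B$ by two kinds of monomials:
\begin{equation*}
[a,b]_e \text{ with } a\leq 5,\ b<\beta_j,\qquad\text{and}\qquad [a,b]_e \text{ with } a\leq 6,\ b\geq\beta_j.
\end{equation*}
The coefficients of the first kind are the entries of $Z(z)$ or $y(z)$. Let $K^e_j$ be the span of the second kind. Then $Z$ and $y$ give exact sequences
\begin{equation}\label{exact}
0\to K^e_0\to C^e_0\to\Sigma^e\to 0\qquad\text{and}\qquad 0\to K^e_1\to C^e_1\to V^{[q]}\to 0.
\end{equation}
Fix $s$ such that $\rho:=p^s\ge 7$.

\begin{proposition}\label{digits}
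If $e\geq 3s$, then $\D^e(R)$ contains $K^e_0$, $K^e_1$, and $C^e_j$ for all $j\geq 2$.
\end{proposition}

We postpone the proof to the end of this section, and first deduce the theorem.

\begin{theorem}\label{domain}
Let $R$ be the domain of Definition \ref{thering}. For $e\geq 3s$, there is an isomorphism of $R$-modules
\begin{equation*}
\Q^e(R)\cong k[t]/(t^q-t),
\end{equation*}
where $R$ acts through $R/R_+=k[t]$. The complement of $\FG(R)$ is the set of closed points of the line $\Spec(R/R_+)$. In particular, $\FG(R)$ is neither open nor constructible.
\end{theorem}
\begin{proof}
Define $\chi:\C^e(R)\to B/(t^q-t)$ by $\chi(z)=\delta(Z(z_0))$, where $z_0$ is the component of $z$ in $C^e_0$. This map is $R$-linear, and it is surjective by (\ref{exact}). The degree zero component of $z'*z''$ is $z_0'*z_0''$. So $\chi$ kills $\D^e(R)$, by (\ref{mult}) and Proposition \ref{sigma}(2).

Now suppose $\chi(z)=0$. The components $z_j$ with $j\geq 2$ lie in $\D^e(R)$ by Proposition \ref{digits}.

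By Proposition \ref{sigma}(2), the matrix $Z(z_0)$ is a sum of elements of $\Sigma^{e-s}*\Sigma^s$. Lifting the factors by (\ref{exact}) shows that $z_0\in\D^e(R)+K^e_0$.

For $Z'\in\Sigma^{e-s}$, the matrix $(Z')^{[\rho]}$ maps $V^{[\rho]}$ to $V^{[q]}$. In the parametrization (\ref{Vq}), it acts by $x\mapsto(Z')^{[\rho]}x$. By Proposition \ref{sigma}(1), the columns of these matrices generate $B^6$, so their images span $V^{[q]}$. Using (\ref{mult}) and (\ref{exact}), we get $z_1\in\D^e(R)+K^e_1$.

Proposition \ref{digits} now gives $z\in\D^e(R)$. So $\chi$ induces the desired isomorphism.

The support of $\Q^e(R)$ therefore consists of the points $t=\lambda$ on the line with $\lambda\in\mathbb{F}_q$. Each $\lambda\in\Fbar$ occurs for infinitely many $e$, and no other prime occurs for any $e\geq 3s$. By Proposition \ref{basechange}, the set $\FG(R)$ is as described. It meets the line in the generic point alone, so it is not constructible.
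\end{proof}

\begin{corollary}\label{complete}
For every $p$, there is a complete local $F$-finite domain of characteristic $p$ whose finitely generated locus is not open.
\end{corollary}
\begin{proof}
Let $R'$ be the homogeneous coordinate ring of a projective closure of $\Spec R$, so that $R'[x^{-1}]=R[x^{\pm 1}]$ for a linear form $x$. Let $\mathfrak{n}$ be its irrelevant ideal. By Proposition \ref{basechange}, the homogenization of $R_+$ lies in $\FG(R')$, but the homogenizations of the ideals $R_++(t-\lambda)$ do not. These primes are all contained in $\mathfrak{n}$, and the first is the intersection of the others. So $\FG(R'_{\mathfrak{n}})$ is not open.

The completion of $R'_{\mathfrak{n}}$ is a domain, since its associated graded ring is $R'$. Its finitely generated locus is the preimage of $\FG(R'_{\mathfrak{n}})$, by Proposition \ref{basechange}. A faithfully flat map of affine schemes is a topological quotient map \cite[IV, 2.3.12]{EGA}, so this preimage is not open.
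\end{proof}

\begin{remark}
The proof of Proposition \ref{structure} also gives $\C^e(S)=\Phi^e\bigoplus_jT^e_j$ for the normalization $S$ of $R$. As $T^{e-1}_0*T^1_j$ spans $T^e_j$, the algebra $\C(S)$ is generated in degree one. On the other hand, $\C^e(S)$ needs at least $7(q-1)+1$ generators at each point of the line, so $S$ is not $\mathbb{Q}$-Gorenstein. Thus Theorem \ref{normal} is not a statement about the $\mathbb{Q}$-Gorenstein locus.
\end{remark}

It remains to factor the monomials.

\begin{proof}[Proof of Proposition \ref{digits}]
\textbf{The case $j\geq 2$.} Let $q'=q/p\geq 7$. The exponents of the monomials spanning $K^{e-1}_0$ are the integers $q'a+d$ with $0\leq a\leq 6$ and $0\leq d\leq q'-7$. The least is $0$, the greatest is $7(q'-1)$, and consecutive ones differ by at most $7$.

Given $0\leq m\leq 7(q-1)+5j$, let $m'$ be the largest of these exponents with $pm'\leq m$, and let $m''=m-pm'$. If $m'=7(q'-1)$, then $m''\leq 7(p-1)+5j$. Otherwise $m''<7p$, and the same bound holds because $j\geq 2$. So for any $g\in G_j\otimes B$, we have $gw^{m''}\in C^1_j$ and $gw^m=w^{m'}*gw^{m''}\in\D^e(R)$.

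\medskip
\textbf{The case $j\in\{0,1\}$.} If $e=e'+e''$ and $b'\geq a''$, then comparing exponents gives
\begin{equation}\label{carry}
[a,b']_{e'}*[a'',b'']_{e''}=[a,\ q''(b'-a'')+b'']_e.
\end{equation}
Fix $a\leq 6$ and $\beta_j\leq b\leq q-1$. We must show that $(G_j\otimes B)[a,b]_e\subset\D^e(R)$.

\emph{Step 1.} Suppose there is a decomposition $e=e'+e''$ with $e',e''\geq s$ such that the remainder $b''$ of $b$ modulo $q''$ is at least $\beta_j$. Write $b=q''c+b''$, and let $b'=\max\{c,6\}$ and $a''=b'-c$. Then $6\leq b'\leq q'-1$ and $0\leq a''\leq 6$. So $[a,b']_{e'}\in K^{e'}_0$, and $g[a'',b'']_{e''}\in K^{e''}_j$ for every $g\in G_j\otimes B$. By (\ref{carry}), their product is $g[a,b]_e$, as required.

\emph{Step 2.} Suppose Step 1 does not apply with $e'=s$. Then $b=(q/\rho)c_1+b_0$ with $b_0<\beta_j$ and $1\leq c_1\leq\rho-1$. As $e\geq 3s$, we can rewrite this as
\begin{equation*}
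b=\rho c+b_0,\qquad\text{where } \rho\mid c \text{ and } \rho\leq c\leq q/\rho-\rho.
\end{equation*}
Let $0\leq a_0\leq 5$, so that $[a,c+a_0]_{e-s}\in K^{e-s}_0$. Take any element of $C^s_j$ of the form
\begin{equation*}
z=\sum_{a''\leq 5,\ b''<\beta_j}g_{a''b''}[a'',b'']_s,\qquad g_{a''b''}\in G_j\otimes B.
\end{equation*}
By (\ref{carry}), the module $\D^e(R)$ contains
\begin{equation*}
[a,c+a_0]_{e-s}*z=\sum_{a'',b''}g_{a''b''}\,[a,\ \rho(c+a_0-a'')+b'']_e.
\end{equation*}
If $a''\neq a_0$, then $c+a_0-a''$ is not divisible by $\rho$. So the remainder of $\rho(c+a_0-a'')+b''$ modulo $\rho^2$ is at least $\rho$. Step 1, with $e''=2s$, puts all such terms in $\D^e(R)$. We are left with
\begin{equation}\label{row}
\sum_{b''<\beta_j}g_{a_0b''}\,[a,\ \rho c+b'']_e\in\D^e(R).
\end{equation}

If $j=0$, then $(g_{a_0b''})_{b''}$ can be any row of any matrix in $\Sigma^s$. These rows generate $B^6$ by Proposition \ref{sigma}(1). Taking $B$-linear combinations in (\ref{row}) gives $B[a,b]_e\subset\D^e(R)$.

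If $j=1$, then $b_0=0$. Choose $z$ so that $y(z)$ is the element of $V^{[\rho]}$ given by $x=1\in\Lambda$ in (\ref{Vq}). This element is $\alpha_0\cdot 1+\alpha_1u+\alpha_2v$, where $1,u,v$ are three distinct basis vectors of $H$. So $g_{a_00}$ takes each of the values $\alpha_0,\alpha_1,\alpha_2$ as $a_0$ varies. Hence (\ref{row}) gives $(G_1\otimes B)[a,b]_e\subset\D^e(R)$.
\end{proof}

\section{Finite generation for non reduced rings}

The domain of the previous section fails $(S_2)$. We finish by showing that the same matrices give a Cohen--Macaulay example, once nilpotents are allowed.

Let $x$ be a variable, and let $W=B+xB[x]^5$ inside the product ring $B[x]^5$, with $B$ embedded diagonally. This is the coordinate ring of five planes meeting along a line. Define
\begin{equation*}
V_0=\{(a,\ b,\ a+b,\ a+U_1b,\ a+U_2b)\mid a,b\in H\}\subset H^5\qquad\text{and}\qquad M=V_0\oplus xH[x]^5.
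\end{equation*}
Then $M$ is a faithful graded $W$-module. We will use two properties of $V_0$, both of which can be read off from its definition.
\begin{enumerate}
\item[(i)] No nonzero vector of $V_0$ lies in a single one of the five copies of $H$.
\item[(ii)] A tuple $(Z_1,\dots,Z_5)\in\Mat_6(B)^5$ maps $V_0$ into $V_0^{[q]}$ if and only if $Z_1=\dots=Z_5\in\Sigma^e$.
\end{enumerate}

\begin{theorem}\label{surface}
Let $R=W\oplus M$, with $M^2=0$. Then $R$ is a two-dimensional Cohen--Macaulay ring. For $e\geq 2$ we have $\Q^e(R)\cong k[t]/(t^q-t)$, where $R$ acts through its quotient $W/xB[x]^5=k[t]$. The complement of $\FG(R)$ is the set of closed points of this line.
\end{theorem}
\begin{proof}
The $B$-modules $W/xW$ and $M/xM$ are free, and $x$ is a nonzerodivisor. So $R$ is a finite free $k[t,x]$-module, and it is Cohen--Macaulay of dimension two.

Let $e\geq 1$ and $\phi\in\C^e(R)$. For $\mu\in M$ and $r\in R$, we have $\mu\phi(r)=\phi(\mu^qr)=0$. So $\phi$ takes values in the annihilator of $M$, which is $M$. Thus $\C^e(R)=\Hom_W(F^e_*W\oplus F^e_*M,M)$.

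Since $W[x^{-1}]=B[x^{\pm 1}]^5$, such a map has the form
\begin{equation*}
(g,\mu)\longmapsto(\Phi_x\Phi_t)^e\Big(\sum_mx^m(y_mg+Z_m\mu)\Big),\qquad y_m\in H^5,\quad Z_m\in\Mat_6(B)^5.
\end{equation*}
The term of index $m$ sends degree $n$ to degree $(n+m-q+1)/q$, so the terms can be examined separately.
\begin{itemize}
\item If $m\geq q$, the image lies in positive degrees, and there is no condition.
\item If $m<q-1$, the piece of degree $q-1-m\geq 1$ is sent into $V_0$. This piece is stable under the five idempotents of $B^5$, so its image is too. By (i), the term is zero.
\item If $m=q-1$, then (\ref{preserve}) and (ii) show that the conditions are $y_m\in V_0^{[q]}$ and $Z_m\in\Sigma^e$, embedded diagonally.
\end{itemize}
Composition of terms is given by
\begin{equation*}
x^{m'}(y',Z')*x^{m''}(y'',Z'')=x^{q''m'+m''}\big((Z')^{[q'']}y'',\ (Z')^{[q'']}Z''\big).
\end{equation*}
The index $q-1$ arises only from $m'=q'-1$ and $m''=q''-1$. By Proposition \ref{sigma}(2), the map $\phi\mapsto\delta(Z_{q-1})$ therefore induces an $R$-linear surjection $\Q^e(R)\to B/(t^q-t)$.

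For injectivity, let $e\geq 2$, and take $e''=1$, $m'=q'-1$ and $Z'\in\Sigma^{e-1}$. The columns of the matrices $(Z')^{[p]}$ generate $B^6$, by Proposition \ref{sigma}(1). So the products with $m''\geq p$ span all terms of index $m\geq q$. For the same reason, the products with $m''=p-1$ span all terms $x^{q-1}(y,0)$ with $y\in V_0^{[q]}$. By Proposition \ref{sigma}(2), they also span all terms $x^{q-1}(0,Z)$ with $\delta(Z)\in(t^q-t)B$. Thus the surjection is an isomorphism. The description of $\FG(R)$ follows as in Theorem \ref{domain}.
\end{proof}

In both examples, the complexity sequence at the point $t=\lambda$ is eventually equal to $1$ when $\lambda\in\mathbb{F}_{p^e}$ and to $0$ otherwise. So finite generation can fail as mildly as one likes, with new generators only in an arithmetic progression of degrees of arbitrarily large step.

Neither example is $F$-pure, and neither is both reduced and $(S_2)$. Theorem \ref{normal} and the result of \cite{BGZ} suggest the following.

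\begin{question}
Is $\FG(R)$ open when $R$ is $F$-pure, or when $R$ is reduced and satisfies $(S_2)$?
\end{question}

\end{document}
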